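\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Percolation of Convex Grains:\\ an Expectation Threshold in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the Poisson Boolean model on $\RR^d$ with rotation invariant convex grains has a subcritical phase. To every law of grains containing a ball of fixed radius we associate an expectation threshold, defined explicitly from the joint tail of the $d$ axes of the grain. We prove that it bounds the critical intensity from above and from below, up to an arbitrarily small change in one exponent and up to constants that do not depend on the law. This produces an index $\beta$ such that the covered set percolates at every intensity if $\beta>1$ and has a subcritical phase if $\beta<1$. No regularity of the tails and no assumption on the dependence between the axes is needed. As an application we disprove, for every $d\ge3$, a conjecture of Gracar, Korfhage and M\"orters on the best criterion for percolation at all intensities that uses only the tail indices $\alpha_k$ of the individual axes. In $\RR^3$ we determine this criterion, up to its boundary: it reads $\alpha_1<2$ or $(\alpha_1+1)\alpha_2<12$.

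\vspace{0.5cm}\noindent{\it Math. Subject Classification:} 60K35, 82B43, 60D05.
\end{abstract}

\section{Introduction}

The first question about a percolation model is whether it has a phase transition at all. For Bernoulli percolation, Broadbent and Hammersley \cite{BH} obtained a subcritical phase by counting paths. In the continuum this count can be misleading.

In the Boolean model \cite{MR}, independent copies of a random body, the \emph{grain}, are placed at the points of a Poisson process of intensity $u$ on $\RR^d$, and one studies their union $\cE$. Hall \cite{Hall} showed that for balls of random radius the expected size of a cluster can be infinite at intensities where nothing percolates. Gou\'er\'e \cite{Gouere} then proved that balls have a subcritical phase exactly when their mean volume is finite.

Teixeira and Ungaretti \cite{TU} discovered that the answer changes with the shape. They considered planar ellipses with unit minor axis and a major axis of tail index $\alpha$. For $1<\alpha<2$ the mean area is finite and yet $\cE$ percolates for every $u>0$, while for $\alpha\ge2$ there is a subcritical phase.

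Gracar, Korfhage and M\"orters \cite{GKM} took up the question for convex grains in any dimension. They call a grain law \emph{robust} if $\cE$ percolates for every $u>0$. They give sufficient conditions for robustness and for its absence, and show that the joint law of the axes matters. Their conditions leave a range of exponents undecided, already for ellipsoids in $\RR^3$ with axes $(D,D^\gamma,1)$. In this article we give one criterion that applies to all laws and decides robustness except at the critical value of a single index.

Let $d\ge2$. The grain is a random convex body with a rotation invariant law. Let $a_1\ge\dots\ge a_d$ be the semi-axes of its John ellipsoid. We assume $a_d\ge1$; after rescaling, this only says that the grain contains a ball of fixed radius. Put
\[
u_c=\inf\{u>0;\ P_u[\cE\text{ has an unbounded component}]>0\}.
\]

A \emph{shape} is a vector $t=(t_1,\dots,t_d)$ with $t_1\ge\dots\ge t_d\ge1$, and its \emph{size} is $|t|=t_1$. The law of the grain will enter only through
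\[
F(t)=P[a_1\ge t_1,\dots,a_d\ge t_d].
\]
For shapes $t,t'$ and $r\ge1$, define the \emph{excluded volume}
\[
v(t,t';r)=\text{product of the $d$ largest entries of }(t_1,\dots,t_d,\ t'_1,\dots,t'_d,\ \underbrace{r,\dots,r}_{d}).
\]
Up to constants, this is the volume of the set of positions at which a grain of shape $t'$, in generic orientation, lies within distance $r$ of a given grain of shape $t$. For a sequence of shapes $(t^i)$ and $i<k$, put
\[
r_{ik}=\max\{|t^l|;\ i<l<k\},\qquad v_{ik}=v(t^i,t^k;r_{ik}),
\]
with $r_{ik}=1$ if $k=i+1$.

\begin{defi}\label{defi:viable}
Let $u,s>0$. A periodic sequence of shapes $(t^i)_{i\in\ZZ}$ is \emph{$(u,s)$-viable} if
\begin{equation}\label{eq:viable}
\inf_{m\ge1}\ \inf_{i_0<i_1<\dots<i_m}\ \prod_{j=1}^m u\,F(t^{i_j})\,(v_{i_{j-1}i_j})^s>0 .
\end{equation}
The \emph{expectation threshold} $u_*(s)$ is the infimum of the $u$ for which some periodic sequence is $(u,s)$-viable.
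\end{defi}

To read \eqref{eq:viable}, think of $(t^i)$ as the shapes along a chain of grains, each one meeting the next. Keep the grains numbered $i_0,\dots,i_m$ and forget the others. What we remember is that consecutive kept grains lie within distance about $r_{i_{j-1}i_j}$ of each other. For $s=1$ the product in \eqref{eq:viable} is, roughly, the expected number of such traces starting from a given grain. The chain cannot exist if one of its traces is unlikely. Our main result says that this is essentially the only obstruction to percolation, and that periodic chains are all one has to test.

\begin{teo}\label{teo:main}
For every $d\ge2$ and $\eps\in(0,1)$ there is $C=C(d,\eps)$ such that, for every grain law,
\[
C^{-1}u_*(1+\eps)\ \le\ u_c\ \le\ C\,u_*(1-\eps).
\]
\end{teo}

The function $u_*$ is non-increasing. Define the \emph{index} of the law as
\[
\beta=\sup\{b>0;\ u_*(1/b)=0\},\qquad\text{with }\sup\varnothing=0 .
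\]

\begin{teo}\label{teo:index}
For every grain law:
\begin{enumerate}[1.]
\item If $\beta>1$, then for every $u>0$ the set $\cE$ percolates with probability one.\vspace{-2mm}
\item If $\beta<1$, then $u_c\in(0,\infty)$.\vspace{-2mm}
\item For $\vartheta>0$, grains with axes $(a_1^\vartheta,\dots,a_d^\vartheta)$ have index $\vartheta\beta$. Hence in such a family at most one value of $\vartheta$ is left undecided.
\end{enumerate}
\end{teo}

The index alone cannot settle the case $\beta=1$. Ellipses with $\alpha=2$ have a subcritical phase \cite{TU}, balls with $P[a_1\ge r]=r^{-d}$ cover the space \cite{Hall}, and both have $\beta=1$. The balls also show that the lower bound in Theorem \ref{teo:main} is false for $\eps=0$.

Keeping every index in \eqref{eq:viable} corresponds to the count of paths. Keeping one largest grain per period corresponds to replacing grains by balls. In the plane the second choice is always enough, and it gives the threshold $\alpha=2$ of \cite{TU}. For $d\ge3$ the intermediate choices matter, and they produce new thresholds. To describe some of them, suppose that the \emph{tail indices}
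\[
\alpha_k=\lim_{r\to\infty}\frac{-\log P[a_k\ge r]}{\log r}\in(0,\infty]
\]
exist. It is proved in \cite{GKM}, for regularly varying tails, that the law is robust if $\alpha_k<\min\{2k,d\}$ for some $k$. (The successive diameters used there agree with the $a_k$ up to constant factors.) It is also conjectured there that for $d\ge3$ this is the best criterion for robustness that depends only on the $\alpha_k$.

\begin{teo}\label{teo:pairs}
Let $k\ge1$ and $k<d/2<m\le d-k$. Every law with $(\alpha_k+d-2k)\,\alpha_m<2dm$ is robust.
\end{teo}

With $k=1$ and $m=d-1$, this applies to the indices $\alpha_j=\min\{2j,d\}+\iota$, $1\le j\le d$, for all small $\iota>0$. So the conjecture fails for every $d\ge3$. In dimension three we can say more.

\begin{teo}\label{teo:three}
Let $d=3$ and $\alpha_1\le\alpha_2<\infty$.
\begin{enumerate}[1.]
\item If $\alpha_1<2$ or $(\alpha_1+1)\alpha_2<12$, then every law with these indices is robust.\vspace{-2mm}
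\item If $\alpha_1>2$ and $(\alpha_1+1)\alpha_2>12$, then for any $\alpha_3\in[\alpha_2,\infty]$ some law with indices $\alpha_1,\alpha_2,\alpha_3$ is not robust.\vspace{-2mm}
\item If $(\alpha_1-2)(\alpha_1+\alpha_2)>2\alpha_1$, then no law with these indices is robust.\vspace{-2mm}
\item Let $\gamma\in(0,1]$. Ellipsoids with semi-axes $(D,D^\gamma,1)$, where $P[D\ge r]=r^{-\alpha}$, are robust for $\alpha<\alpha_c(\gamma)$ and not robust for $\alpha>\alpha_c(\gamma)$. Here $\alpha_c(\gamma)$ is the index of the law with $\alpha=1$, and
\[
\frac{3+\sqrt{1+8\gamma}}2\ \le\ \alpha_c(\gamma)\ \le\ 2+\frac{2\gamma}{1+\gamma}.
\]
\end{enumerate}
\end{teo}

For the family in item 4, the bounds in \cite{GKM} are $2+\gamma$ and $\min\{3,2+4\gamma\}$. Neither is sharp for $\gamma<1$. At $\gamma=1/2$ they give the interval $[2.5,\,3]$, and ours lies inside $[2.618,\,2.667]$.

For grains of a single shape, Theorem \ref{teo:main} is a rough form of the excluded volume rule of Balberg, Anderson, Alexander and Wagner \cite{BAAW}; for sticks, the exact order of $u_c$ is due to Broman \cite{Broman}. The idea of taking the worst substructure comes from thresholds for small subgraphs of random graphs \cite{Bollobas} and from the expectation threshold of Kahn and Kalai \cite{KK}. We do not use the theorem of Park and Pham \cite{PP}. Its logarithmic loss depends on the size of the structure sought, and our chains are infinite. Recursive decompositions of a path at its most powerful vertex, like those in Section \ref{sec:indices}, were used for weight-dependent random connection models by Gracar, L\"uchtrath and M\"orters \cite{GLM}.

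We now outline the proof of Theorem \ref{teo:main}, which rests on two deterministic lemmas. The first says that a stretch of shapes containing no viable period is either short or has a very unlikely trace. The second says that an infinite sequence without unlikely traces can be folded into a viable periodic one.

Below the threshold, the second lemma gives unlikely traces in every infinite chain. The first shows that the forgotten stretches are short, so that a union bound over traces works. Above the threshold we take a viable sequence of minimal period and apply the second moment method to directed chains, in the spirit of Kesten's argument for oriented percolation (see \cite{CD}). The overlap of two chains is a trace, so the variance is a sum of reciprocals of the products in \eqref{eq:viable}. The first lemma makes this sum small however long the period is.

Two problems remain open. One is to find a finer criterion for the case $\beta=1$. The other is to evaluate the variational formula for $\beta$ in more examples; we have no closed form for $\alpha_c(\gamma)$.

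Section \ref{sec:model} describes the model and Section \ref{sec:sequences} contains the deterministic lemmas. Sections \ref{sec:below} and \ref{sec:above} prove the two bounds of Theorem \ref{teo:main}. Section \ref{sec:indices} proves Theorems \ref{teo:index}, \ref{teo:pairs} and \ref{teo:three}.

\section{Description of the Model}\label{sec:model}

For a shape $t$, let $E_t=\{x;\ \sum_j (x_j/t_j)^2\le1\}$. By John's theorem \cite{Schneider}, a convex body contains a unique ellipsoid of maximal volume and lies inside the dilation of this ellipsoid by the factor $d$ about its center.

Translating each grain by a vector that depends only on that grain does not change the law of $\cE$. By this and rotation invariance, we may assume that the grains $K$ come with marks $(y,\theta,a)$ such that
\begin{equation}\label{eq:john}
y+\theta E_a\ \subset\ K\ \subset\ y+d\,\theta E_a ,
\end{equation}
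and that the marks form a Poisson process of intensity $u\,\mathrm dy\,\mathrm d\theta\,P(\mathrm da)$. Here $\mathrm d\theta$ is the Haar probability on $SO(d)$. We call $y$ the center of $K$. We refer to \cite{LP} for thinnings of Poisson processes and for the multivariate Mecke formula.

\begin{lema}\label{lema:v}
The function $v(t,t';r)$ is symmetric in $t,t'$ and non-decreasing in all entries. Multiplying all entries by $\lambda$ multiplies $v$ by $\lambda^d$, and raising them to a positive power raises $v$ to that power. Moreover:
\begin{enumerate}[(i)]
\item If $h=\max\{|t|,|t'|,r\}$, then $h\le v(t,t';r)\le h^d$, and $v(t,t';r)=h^d$ when $r=h$.
\item If $r'\ge\max\{r,|t|\}$, then $v(t,t';r)\le v(t'',t';r')$ for every shape $t''$.
\item For all rotations $\theta,\theta'$, the set $\theta E_t+\theta'E_{t'}+B(r)$ has volume at most $2^d\binom{3d}{d}v(t,t';r)$.
\end{enumerate}
\end{lema}

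\begin{proof}
Only (iii) is not immediate from the definition. The set lies in a sum of $3d$ segments whose half-lengths are the entries of the list defining $v$. The volume of a sum of segments is the sum of the volumes of the parallelepipeds spanned by $d$ of them.
\end{proof}

\noindent\textbf{Notation:} $B(x,r)$ is a closed Euclidean ball and $B(r)=B(0,r)$. Until the end of Section \ref{sec:above} we fix $\eps\in(0,1)$ and put
\[
\delta=\eps/(32d).
\]
The constants $c,C>0$ depend only on $d$ and $\eps$, and their values may vary between occurrences.

We round lengths to a sparse grid $\GG=\{g_0<g_1<\dots\}$, where $g_0=1$ and $g_{j+1}$ is the least power of two greater than $g_j^{1+\delta}$. For $x\ge1$, the largest $\underline x\in\GG$ with $\underline x\le x$ satisfies
\begin{equation}\label{eq:round}
\underline x\le x\le 2\,\underline x^{1+\delta}.
\end{equation}
For $H\ge16$, at most $C\log\log H$ elements of $\GG$ lie in $[1,H]$. A \emph{grid shape} is a shape with entries in $\GG$. For each $b>0$, the sum of $|t|^{-b}$ over grid shapes is finite.

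\section{Weights of Sequences of Shapes}\label{sec:sequences}

This section is deterministic. Let $\psi$ be a non-negative function on shapes, called a \emph{weight}. We only consider sequences of shapes of positive weight. For $i<k$ put
\[
\omega_{ik}=\psi(t^k)\,v_{ik},\qquad
W_{ik}=\min_{i=i_0<\dots<i_m=k}\ \prod_{j=1}^m\omega_{i_{j-1}i_j},\qquad
\sigma_{ik}=\frac{\omega_{ik}}{W_{ik}}\ge1 .
\]
Note that $W_{ik}\le W_{il}W_{lk}$ for $i<l<k$.

A periodic sequence is \emph{$\psi$-viable} if $\inf_{i<k}W_{ik}>0$. Definition \ref{defi:viable} is the case $\psi=(uF)^{1/s}$. Viability is preserved if the shapes and their weights are increased. It fails if $W_{i,i+n}<1$ for some $i$ and some period $n$.

\begin{lema}\label{lema:potential}
A sequence of period $n$ is $\psi$-viable if and only if it has a \emph{potential}, that is, an $n$-periodic function $\phi:\ZZ\to(0,\infty)$ with $\omega_{ik}\ge\phi_k/\phi_i$ for all $i<k$.
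\end{lema}

\begin{proof}
A potential gives $W_{ik}\ge\phi_k/\phi_i$, which is bounded below. Conversely, if the sequence is viable, then $\phi_k=\min\{1,\inf_{i<k}W_{ik}\}$ is a potential.
\end{proof}

In the rest of this section all shapes are grid shapes and $\psi$ is \emph{dyadic}, meaning that its positive values lie in $\{1,\frac12,\frac14,\dots\}$. Then every $\omega_{ik}$ is an integer power of two.

\subsection{Stretches without viable periods}

\begin{lema}\label{lema:short}
Let $t^i,\dots,t^k$ be a finite sequence. Assume that there are no $i<l<l'<k$ such that the periodic repetition of $t^l,\dots,t^{l'-1}$ is $\psi$-viable. Then
\[
k-i\le C\,(v_{ik}\,\sigma_{ik})^{\delta}.
\]
\end{lema}

\begin{proof}
Write $v=v_{ik}$, $\sigma=\sigma_{ik}$ and $H=16\,\sigma v^{2d}$. By Lemma \ref{lema:v}(i), all sizes in the sequence are at most $v$ and all excluded volumes are at most $v^d$.

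Define the \emph{density} of indices $i<j_1<\dots<j_m<k$ as $\psi(t^{j_1})\,\omega_{j_1j_2}\cdots\omega_{j_{m-1}j_m}$. Using these indices in the definition of $W_{ik}$, we see that $W_{ik}$ is at most $v^{2d}\psi(t^k)$ times their density. Since $W_{ik}=\psi(t^k)v/\sigma$, every density is at least $1/H$.

Fix an interval of integers $J\subset(i,k)$, and let $r$ be the largest size of a shape in $J$. For $l\in J$, let $P_l$ be $r^d$ times the least density of an increasing sequence of indices in $J$ ending at $l$. Let $M_l$ be the minimum of $1$ and of the $P_h$ with $h\in J$, $h<l$. These numbers are powers of two in $[1/H,H]$. They satisfy
\begin{equation}\label{eq:PM}
P_l\le P_h\,\omega_{hl}\quad(h<l),\qquad P_l\le M_l\,r^d\psi(t^l).
\end{equation}
The second inequality follows from $P_l\le r^d\psi(t^l)$, from the first inequality, and from $v_{hl}\le r^d$.

We claim that the triples $(t^l,P_l,M_l)$, for the $l\in J$ with $|t^l|=r$, are all distinct. Suppose that they coincide for some $l<l'$. Extend $t^l,\dots,t^{l'-1}$ and $P_l,\dots,P_{l'-1}$ periodically to $\ZZ$, and take two positions $x<y$.
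\begin{itemize}
\item Suppose that no position congruent to $l$ lies strictly between them. After a shift both lie in $[l,l']$, and $\omega_{xy}\ge P_y/P_x$ by the first inequality in \eqref{eq:PM}.
\item Otherwise $r_{xy}=r$, so $\omega_{xy}=r^d\psi(t^y)$. Let $x',y'\in[l,l')$ be congruent to $x,y$. As $M$ is non-increasing and $M_l=M_{l'}$, we have $M_{y'}=M_{l'}\le P_{x'}$. The second inequality in \eqref{eq:PM} gives $\omega_{xy}\ge P_{y'}/P_{x'}$.
\end{itemize}
So the periodic sequence has a potential, contrary to the assumption. This proves the claim.

Consequently, every interval $J$ contains at most $A=(C\log H)^{d+2}$ shapes of its own maximal size. Let $N_j$ be the greatest number of elements of an interval $J\subset(i,k)$ in which all sizes are at most $g_j$, and let $N_{-1}=0$. Cutting such an interval at the shapes of size $g_j$ gives $N_j+1\le(A+1)(N_{j-1}+1)$. Therefore
\[
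k-i\le(A+1)^{C\log\log H}\le\exp\big(C(\log\log H)^2\big)\le CH^{\delta/(2d)}\le C(v\sigma)^\delta.\qedhere
\]
\end{proof}

\subsection{Folding an infinite sequence}

The sizes along an infinite chain may tend to infinity, in which case no shape needs to repeat. The next lemma shows that such a chain does no better than a periodic one.

\begin{lema}\label{lema:fold}
Assume that no periodic sequence of grid shapes is $\psi$-viable. Then
\begin{equation}\label{eq:constant}
\psi(t)\,t_1\cdots t_d<1\qquad\text{for every grid shape $t$,}
\end{equation}
and every infinite sequence $t^0,t^1,\dots$ has $W_{0k}<1$ for some $k\ge1$.
\end{lema}

\begin{proof}
Constant sequences are not viable and $v(t,t;r)\ge t_1\cdots t_d$. This gives \eqref{eq:constant}.

Suppose that $W_{0k}\ge1$ for all $k\ge1$. Then $\sigma_{0k}\le v_{0k}$. If the sizes were bounded, Lemma \ref{lema:short} would bound $k$, which is absurd. So the sizes are unbounded.

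Put $P_0=1$, $P_k=W_{0k}$ and $Q_k=P_k/\psi(t^k)$. For $h<k$ we have $P_k\le P_h\omega_{hk}$, that is,
\begin{equation}\label{eq:Q}
Q_k\le P_h\,v_{hk}.
\end{equation}
By \eqref{eq:constant} the sequence $Q$ is unbounded. So we can choose $n\ge1$ with $Q_n\ge Q_k$ for all $k\le n$.

Consider the sequence of period $2n$ that has the shape $t^k$ at the positions $k$ and $2n-k$, for $0\le k\le n$. Denote its quantities by $\tilde v$ and $\tilde\omega$. Define a $2n$-periodic function by
\[
\phi_k=P_k\quad(0\le k\le n),\qquad\phi_{2n-k}=Q_n/Q_k\quad(0<k<n).
\]
Then $\phi\ge1$. We check that $\tilde\omega_{xy}\ge\phi_y/\phi_x$ for $x<y$. By periodicity we may assume $0<y\le2n$.

Let first $y=k\le n$. If $x\ge0$, the inequality is \eqref{eq:Q}. If $x<0$, Lemma \ref{lema:v}(ii) gives $\tilde v_{xy}\ge v_{0k}$, so that $\tilde\omega_{xy}\ge P_k\ge\phi_y/\phi_x$.

Let now $y=2n-k$ with $0\le k<n$, and note that $\phi_y\le Q_n/Q_k$. If $x=2n-h$ with $k<h<n$, then \eqref{eq:Q} gives
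\[
\tilde\omega_{xy}=\psi(t^k)\,v_{kh}\ge Q_h/Q_k\ge\phi_y/\phi_x .
\]
If $x\le n$, then $\tilde v_{xy}\ge v_{kn}$, with equality for $x=n$ and by Lemma \ref{lema:v}(ii) for $x<n$. Hence $\tilde\omega_{xy}\ge Q_n/Q_k\ge\phi_y/\phi_x$.

Thus $\phi$ is a potential, and we have found a viable periodic sequence. This is a contradiction.
\end{proof}

\section{Absence of Percolation Below the Threshold}\label{sec:below}

\begin{prop}\label{prop:below}
Let $0<u_0<u_*(1+\eps)$. If $u\le c\,u_0$, then almost surely all components of $\cE$ are bounded.
\end{prop}

\begin{proof}
The constant sequence with shape $(1,\dots,1)$ shows that $u_*\le1$, so $u_0\le1$. On grid shapes, let $\psi$ be $(u_0F)^{1/(1+\eps)}$ rounded down to a power of two, with $\psi=0$ where $F=0$. This weight is dyadic, no periodic sequence is $\psi$-viable, and
\begin{equation}\label{eq:Fpsi}
u_0F\le4\,\psi^{1+\eps}.
\end{equation}

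The \emph{type} of a grain is the grid shape $t=(\underline a_1,\dots,\underline a_d)$. Grains of type $t$ have intensity at most $uF(t)$. By \eqref{eq:john} and \eqref{eq:round}, each of them lies in an ellipsoid with the same center and semi-axes $2d\,t_j^{1+\delta}$.

By \eqref{eq:constant} and \eqref{eq:Fpsi}, the sum $\sum_tF(t)(t_1\cdots t_d)^{1+\delta}$ is finite. So every bounded set meets finitely many grains. By K\"onig's lemma, an unbounded component then contains an infinite sequence of distinct grains $K_0,K_1,\dots$, each meeting the next. Let $t^0,t^1,\dots$ be their types.

\vspace{2mm}\noindent\textbf{Extracting a trace:}
Applying Lemma \ref{lema:fold} repeatedly, we find $0=k_0<k_1<\dots$ with $W_{k_{j-1}k_j}<1$ for all $j$. Between $k_{j-1}$ and $k_j$, insert indices that attain the minimum defining $W_{k_{j-1}k_j}$. We obtain $0=i_0<i_1<\dots$ such that
\[
\sigma_{i_{j-1}i_j}=1\ \text{ for all }j,\qquad
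\prod_{j=1}^m\omega_{i_{j-1}i_j}\le1\ \text{ for infinitely many }m.
\]
Let $i<k$ be consecutive among these indices. Lemma \ref{lema:short} gives $k-i\le Cv_{ik}^\delta$. The grains between $K_i$ and $K_k$ have diameter at most $4d\,r_{ik}^{1+\delta}$. Hence, for a fixed constant $C_1$,
\begin{equation}\label{eq:near}
\dist(K_i,K_k)\le C_1\,v_{ik}^\delta\,r_{ik}^{1+\delta}.
\end{equation}

\vspace{2mm}\noindent\textbf{Counting traces:}
An \emph{$m$-trace} consists of distinct grains $G_0,\dots,G_m$ and numbers $r_1,\dots,r_m\in\GG$ with the following property. If $\tau^j$ is the type of $G_j$ and $v_j=v(\tau^{j-1},\tau^j;r_j)$, then
\[
\dist(G_{j-1},G_j)\le C_1v_j^\delta r_j^{1+\delta}\ \text{ for all }j,\qquad\prod_{j=1}^m\psi(\tau^j)\,v_j\le1 .
\]
We have shown that if $\cE$ percolates, then some grain starts $m$-traces for infinitely many $m$.

Fix the types and the numbers $r_j$. Given $G_{j-1}$ and the orientation of $G_j$, Lemma \ref{lema:v} confines the center of $G_j$ to a set of volume at most $Cv_j^{1+(d+1)\delta}\le Cv_j^{1+\eps/2}$. By \eqref{eq:Fpsi} and the constraint on the product,
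\[
\prod_{j=1}^m uF(\tau^j)\,v_j^{1+\eps/2}\le\prod_{j=1}^m\frac{4u}{u_0}\,v_j^{-\eps/2}.
\]
Recall that $v_j\ge\max\{|\tau^j|,r_j\}$. By the Mecke formula, the expected number of $m$-traces with $G_0$ centered in $B(R)$ is therefore at most
\[
u\,\mathrm{vol}(B(R))\Big(\frac{Cu}{u_0}\sum_{\tau,r}\max\{|\tau|,r\}^{-\eps/2}\Big)^m .
\]
The sum runs over grid shapes $\tau$ and over $r\in\GG$, and it is finite. For $u\le cu_0$ the bound is summable in $m$, for every $R$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Percolation Above the Threshold}\label{sec:above}

\begin{prop}\label{prop:above}
Let $u_0>u_*(1-\eps)$. If $u\ge Cu_0$, then $\cE$ percolates with positive probability.
\end{prop}

Propositions \ref{prop:below} and \ref{prop:above} together give Theorem \ref{teo:main}. The proof of Proposition \ref{prop:above} occupies the rest of this section.

\subsection{A viable sequence of minimal period}

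Put $s=1-\eps/2$. Take a $(u_0,1-\eps)$-viable sequence and round all its entries down to $\GG$. This does not decrease $F$. By \eqref{eq:round}, the old and new excluded volumes $v$ and $\underline v$ satisfy $v^{1-\eps}\le2^d\underline v^{\,s}$. So the rounded sequence is viable for the weight $\psi_0=(2^du_0F)^{1/s}$.

Let $\psi$ be the minimum of $1$ and of $\psi_0$ rounded up to a power of two. This weight is dyadic, and
\begin{equation}\label{eq:psiF}
u_0F\ge2^{-d-1}\psi^s .
\end{equation}
Some periodic sequence of grid shapes is $\psi$-viable. Indeed, either $\psi\ge\psi_0$ along the rounded sequence, or some shape has $\psi=1$ and the corresponding constant sequence is viable.

Fix a $\psi$-viable sequence $(t^i)$ of grid shapes whose period $n$ is as small as possible. Shift it so that a potential takes its least value at $0$. Then $W_{0k}\ge1$ for all $k\ge1$. For $0=i_0<\dots<i_m$, the product of the $W_{i_{j-1}i_j}$ is at least $W_{0i_m}\ge1$, so
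\[
\prod_{j=1}^m\omega_{i_{j-1}i_j}\ge\prod_{j=1}^m\sigma_{i_{j-1}i_j}.
\]
With \eqref{eq:psiF}, this gives
\begin{equation}\label{eq:surplus}
\prod_{j=1}^m\frac1{u_0F(t^{i_j})}\le\prod_{j=1}^m C\Big(\frac{v_{i_{j-1}i_j}}{\sigma_{i_{j-1}i_j}}\Big)^s .
\end{equation}

We also have
\begin{equation}\label{eq:sparse}
k-i\le C\,(v_{ik}\sigma_{ik})^{2\delta}\qquad\text{whenever }0\le i<k\le1100\,n .
\end{equation}
For $k-i\le n$ this follows from Lemma \ref{lema:short}, whose assumption holds because $n$ is minimal. Let $R$ be the largest size in the sequence. Since $\sigma_{0n}\le v_{0n}\le R^d$, the same lemma gives $n\le CR^{2d\delta}$. For $k-i>n$ we have $v_{ik}=R^d$, and \eqref{eq:sparse} follows.

\subsection{Directed chains of ellipsoids}

Independently for each grain, choose at most one label $(t,j)$, where $t$ is a grid shape and $j\in\{0,\dots,50\}$ is a \emph{color}. Each label is chosen with probability $c|t|^{-\delta}$. A grain with label $(t,j)$ is kept if $a\ge t$ coordinatewise, and is then replaced by its subset $y+\theta E_t$.

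This produces independent Poisson processes $\xi_{t,j}$ of pairs $X=(y,\theta)$, with intensity $z_t\,\mathrm dX$, where $\mathrm dX=\mathrm dy\,\mathrm d\theta$ and
\begin{equation}\label{eq:z}
z_t=c\,u\,|t|^{-\delta}F(t).
\end{equation}
All the corresponding ellipsoids lie in $\cE$.

Let $\zeta=1/(1000d)$, and define the box
\[
A_t=\frac{t_1}2e_1+\zeta\prod_{j=1}^d[-t_j,t_j].
\]
Both $A_t$ and $-A_t$ lie in $E_t$. Fix a unit vector $e$ and a starting point $X_0=(y_0,\theta_0)$. Let the following variables be independent:
\begin{itemize}
\item for $i\ge1$, a rotation $\theta_i$ with the Haar law conditioned on $|\theta_ie_1-e|\le\zeta$;
\item for $i\ge0$, two uniform points $U_i,U_i'$ of $A_{t^i}$.
\end{itemize}
Put
\[
y_i=y_{i-1}+\theta_{i-1}U'_{i-1}+\theta_iU_i,\qquad X_i=(y_i,\theta_i).
\]
Then $(X_i)$ is a Markov chain. The ellipsoids $y_{i-1}+\theta_{i-1}E_{t^{i-1}}$ and $y_i+\theta_iE_{t^i}$ share the point $y_i-\theta_iU_i$. For $i\ge1$,
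\begin{equation}\label{eq:directed}
\theta_iU_i\text{ and }\theta_iU_i'\text{ lie within distance }|t^i|/500\text{ of }|t^i|\,e/2 .
\end{equation}
In particular $\langle y_i,e\rangle$ is strictly increasing for $i\ge1$.

Let $p_{ik}(X,X')$ be the transition density from time $i$ to time $k$ with respect to $\mathrm dX'$. We use versions of the one-step densities that vanish on impossible transitions. The next lemma is where excluded volumes appear.

\begin{lema}\label{lema:density}
For all $0\le i<k$,
\[
h_{ik}:=\sup_X\int p_{ik}(X,X')^2\,\mathrm dX'\le C\,v_{ik}^{-1+\delta}.
\]
\end{lema}

\begin{proof}
Write $t=t^i$, $t'=t^k$, $r=r_{ik}$ and $v=v_{ik}$. There are $j,j'\ge0$ with $j+j'\le d$ and
\[
v=t_1\cdots t_j\;t'_1\cdots t'_{j'}\;r^{d-j-j'}.
\]
If $k=i+1$ we can, and do, take $j+j'=d$. Condition on $\theta_i=\theta$ and $\theta_k=\theta'$. Let $f$ be the density of
\[
y_k-y_i=\theta U_i'+\theta'U_k+\sum_{i<l<k}\theta_l(U_l+U_l').
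\]
Let $\Delta$ be the $(j+j')$-dimensional volume spanned by $\theta e_1,\dots,\theta e_j,\theta'e_1,\dots,\theta'e_{j'}$. We claim that
\begin{equation}\label{eq:f}
\sup f\le C\min\{1,(v\Delta)^{-1}\}.
\end{equation}
The bound by $C$ holds because $U_k$ has density at most $C$.

For the other bound, suppose first that $j+j'<d$, and choose $l\in(i,k)$ with $|t^l|=r$. The norm of $U_l+U_l'$ lies in $[r/2,2r]$. It has density at most $C/r$, as one sees by conditioning on all coordinates but the first. The law of $\theta_l$ is at most $C$ times the Haar law. Hence $\theta_l(U_l+U_l')$ has density at most $Cr^{-d}$ and is supported in $B(2r)$. Its law is thus at most $C$ times the uniform law on any cube of side $4r$ centered at the origin. Choose the cube so that $d-j-j'$ of its edges are orthogonal to the vectors defining $\Delta$.

After this replacement, which is not needed if $j+j'=d$, the sum contains $d$ independent terms that are uniform on segments. They are the first $j$ coordinates of $U_i'$, the first $j'$ coordinates of $U_k$, and $d-j-j'$ coordinates of the cube. These segments span a parallelepiped of volume at least $cv\Delta$. Adding the other independent terms does not increase the supremum of the density. This proves \eqref{eq:f}.

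It follows that
\[
\int p_{ik}(X,X')^2\,\mathrm dX'\le C\int\min\{1,(v\Delta)^{-1}\}\,\mathrm d\theta'\le Cv^{-1+\delta}\int\Delta^{-1+\delta}\,\mathrm d\theta'.
\]
Under the Haar law, $\theta'e_1,\dots,\theta'e_{j'}$ can be obtained by orthonormalizing independent uniform unit vectors $w_1,\dots,w_{j'}$. Then $\Delta$ is at least the product, over $b\le j'$, of the distances from $w_b$ to the span of $\theta e_1,\dots,\theta e_j,w_1,\dots,w_{b-1}$. Each span is a proper subspace. So, given the earlier vectors, each distance has a moment of order $-1+\delta$ bounded by $C$. The last integral is therefore at most $C$.
\end{proof}

\begin{lema}\label{lema:second}
Let $u\ge Cu_0$ and $N\le1100\,n$, and fix $X_0$, $e$ and a color $j$. With probability at least $0.99$, there are points $X_i\in\xi_{t^i,j}$, $1\le i\le N$, with $\prod_ip_{i-1,i}(X_{i-1},X_i)>0$.
\end{lema}

\begin{proof}
Define
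\[
Z=\sum_{X_1\in\xi_{t^1,j}}\cdots\sum_{X_N\in\xi_{t^N,j}}\ \prod_{i=1}^N\frac{p_{i-1,i}(X_{i-1},X_i)}{z_{t^i}} .
\]
In a non-zero term the centers increase strictly in the direction $e$, so the points are distinct. The Mecke formula gives $E[Z]=1$.

For the same reason, the points common to two non-zero terms occur in the same order in both. Say that they occur at the times $i_1<\dots<i_m$ in the first term and $k_1<\dots<k_m$ in the second, so that $t^{i_b}=t^{k_b}$. Put $i_0=k_0=0$ and $Y_0=X_0$. Apply the Mecke formula and integrate out the points that are not shared. The contribution of these times to $E[Z^2]$ is
\[
\int\prod_{b=1}^m\frac{p_{i_{b-1}i_b}(Y_{b-1},Y_b)\;p_{k_{b-1}k_b}(Y_{b-1},Y_b)}{z_{t^{i_b}}}\,\mathrm dY_b
\ \le\ \prod_{b=1}^m\Big(\frac{h_{i_{b-1}i_b}}{z_{t^{i_b}}}\cdot\frac{h_{k_{b-1}k_b}}{z_{t^{k_b}}}\Big)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality in $Y_m,Y_{m-1},\dots,Y_1$, in that order. The case $m=0$ contributes $1$. Hence
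\[
\Var Z\le\sum_{m\ge1}\bigg(\sum_{0<i_1<\dots<i_m\le N}\ \prod_{b=1}^m\Big(\frac{h_{i_{b-1}i_b}}{z_{t^{i_b}}}\Big)^{1/2}\bigg)^2 .
\]

Abbreviate $v_b=v_{i_{b-1}i_b}$ and $\sigma_b=\sigma_{i_{b-1}i_b}$. Combine Lemma \ref{lema:density}, \eqref{eq:z}, \eqref{eq:surplus} and the bound $|t^{i_b}|\le v_b$ to get
\[
\prod_{b=1}^m\frac{h_{i_{b-1}i_b}}{z_{t^{i_b}}}
\le\prod_{b=1}^m\frac{Cu_0}u\,v_b^{2\delta-\eps/2}\sigma_b^{-s}
\le\prod_{b=1}^m\frac{Cu_0}u\,(v_b\sigma_b)^{-\eps/4}.
\]
By \eqref{eq:sparse} and the choice of $\delta$, we have $(v_b\sigma_b)^{-\eps/8}\le C(i_b-i_{b-1})^{-2d}$, which is summable in $i_b$. Therefore $\Var Z\le\sum_{m\ge1}(Cu_0/u)^m$. This is at most $1/100$ once $u/u_0$ exceeds a suitable constant, and Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Comparison with oriented percolation}

\begin{proof}[Proof of Proposition \ref{prop:above}]
Let $D=\sum_{i=1}^n|t^i|$ and $L=1000D$. Regard $\ZZ_+^2$ as a subset of $\RR^d$, with oriented edges from $x$ to $x+e_1$ and $x+e_2$. A \emph{base} at $x$ is a point of one of the processes $\xi_{t^0,j}$ with center in $B(Lx,L/10)$.

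Color each edge according to its direction and the class of its starting point modulo $5$. This uses the colors $1,\dots,50$. To an edge from $x$ with color $j$, assign the points of the processes $\xi_{t,j}$ with centers in $B(Lx,2L)$. Different edges receive independent processes.

Let $X_0$ be a base at $x$, and consider an edge from $x$ to $x'$. Write $Lx'=y_0+\ell e$ with $|e|=1$, so that $0.9L\le\ell\le1.1L$. Put $q=\lfloor\ell/D\rfloor$ and $N=qn\le1100\,n$. By \eqref{eq:directed}, every possible trajectory $X_1,\dots,X_N$ of the Markov chain has its centers in $B(Lx,2L)$ and satisfies
\[
|y_N-Lx'|\le|\theta_0U_0'|+\frac{|t^N|}2+\frac{2qD}{500}+|\ell-qD|\le7D<\frac L{10}.
\]
Also $t^N=t^0$. By Lemma \ref{lema:second}, with probability at least $0.99$ the process assigned to the edge contains a chain of intersecting ellipsoids that joins $X_0$ to a base at $x'$.

With positive probability there is a base of color $0$ at the origin. Starting from it, examine the levels of $\ZZ_+^2$ in increasing order, and keep one base at each site that is reached. Given the past, the edges leaving the reached sites of the current level succeed independently, each with probability at least $0.99$. So the set of reached sites dominates the cluster of the origin in oriented bond percolation with parameter $0.99$. That cluster is infinite with positive probability \cite{Durrett}. When infinitely many sites are reached, $\cE$ has an unbounded component.
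\end{proof}

\section{Phase Transition in the Tail Indices}\label{sec:indices}

\begin{proof}[Proof of Theorem \ref{teo:index}]
If $\beta>1$, then $u_*(1-\eps)=0$ for some $\eps\in(0,1)$, so $u_c=0$. Percolation has probability zero or one, by ergodicity of the Poisson process under translations. If $\beta<1$, then $u_*(1+\eps)>0$ for some $\eps\in(0,1)$, so $u_c>0$. Moreover $u_c<\infty$ because $u_*\le1$.

Finally, raising all axes to the power $\vartheta$ raises the excluded volumes to that power and leaves the corresponding values of $F$ unchanged. It therefore replaces $u_*(s)$ by $u_*(\vartheta s)$.
\end{proof}

\subsection{Robust laws}

By Theorem \ref{teo:main}, a law is robust if there is $s<1$ such that a $(u,s)$-viable sequence exists for every $u>0$. We only need the periods one and two.

A constant sequence is $\psi$-viable if $\psi(t)v(t,t;1)\ge1$. The sequence alternating between $t$ and $t'$ is $\psi$-viable if
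\begin{equation}\label{eq:two}
\psi(t)\psi(t')\,v(t,t';1)^2\ge1,\qquad\psi(t)\,v(t,t;|t'|)\ge1,\qquad\psi(t')\,v(t',t';|t|)\ge1 .
\end{equation}
Indeed, a potential is then given by $1$ at $t'$ and $\psi(t)v(t,t';1)$ at $t$.

\begin{proof}[Proof of Theorem \ref{teo:pairs}]
Call the shape with $j$ entries $L$ and $d-j$ entries $1$ the \emph{$j$-disc of radius $L$}. For this shape $F=P[a_j\ge L]$.

An $m$-disc $t'$ of radius $A$ has $v(t',t';1)=A^d$, because $m>d/2$. So constant sequences prove robustness if $\alpha_m<d$.

Suppose that $\alpha_m\ge d$. Choose $b_k>\alpha_k$ and $b_m>\alpha_m$ with $(b_k+d-2k)b_m\le2dm$. Then choose $s<1$ with $sb_k>\alpha_k$ and $sb_m>\alpha_m$. Let $t$ be the $k$-disc of radius $L$, and let $t'$ be the $m$-disc of radius $A=L^{d/b_m}\le L$. For fixed $u$ and large $L$, the weight $\psi=(uF)^{1/s}$ satisfies
\[
\psi(t)\ge L^{-b_k},\qquad\psi(t')\ge A^{-b_m}=L^{-d}.
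\]
Since $k+m\le d$, we have $v(t,t';1)\ge L^kA^m$. The three expressions in \eqref{eq:two} are thus at least
\[
L^{2k-b_k-d}A^{2m},\qquad L^{2k-b_k}A^{d-2k},\qquad L^{-d}L^d .
\]
The first is at least $1$ by the choice of $b_k$ and $b_m$. The second is at least the first, because $A\le L$ and $m\le d-k$. So the alternating sequence is viable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:three}.1]
If $\alpha_1<2$, use the constant sequence of $1$-discs of large radius $L$, for which $v\ge L^2$. The other case is Theorem \ref{teo:pairs} with $k=1$ and $m=2$.
\end{proof}

\subsection{Non-robust laws}

We now have to rule out all periodic sequences. Put $T_{ik}=\log\big(W_{ik}/\psi(t^k)\big)$. Then
\begin{equation}\label{eq:pivot}
T_{ik}\le\log v_{ik},\qquad T_{ik}\le T_{il}+\log\psi(t^l)+T_{lk}\quad(i<l<k).
\end{equation}
A sequence of period $n$ is not viable if $T_{i,i+n}+\log\psi(t^i)<0$ for some $i$.

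\begin{proof}[Proof of Theorem \ref{teo:three}.2]
Let $P[D_k\ge r]=r^{-\alpha_k}$ for $r\ge1$, with $D_3=1$ if $\alpha_3=\infty$. Take the equal mixture of the ellipsoids with semi-axes
\[
(D_1,1,1),\qquad(D_2,D_2,1),\qquad(D_3,D_3,D_3).
\]
It has the required tail indices. Moreover, $F(t)\le t_1^{-\alpha_1}$ for all $t$, and $F(t)\le t_1^{-\alpha_2}$ if $t_2>1$.

The hypotheses provide $\eta\in(0,1]$ with $\alpha_1>2+\eta$ and $\alpha_2>3\lambda$, where $\lambda=4/(3+\eta)\ge1$. Take $s>1$ close to $1$ and then $u$ small. Enlarging shapes and weights, we see that $u_*(s)>0$ once we exclude viable sequences made of the following two kinds of shapes:
\begin{itemize}
\item \emph{sticks} $(e^x,1,1)$, with weight $\frac12e^{-(2+\eta)x}$, to which we give the \emph{rank} $x$;
\item \emph{balls} $(e^y,e^y,e^y)$ with $y>0$, with weight $\frac12e^{-3\lambda y}$, to which we give the rank $\lambda y$.
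\end{itemize}
The logarithm of a size never exceeds the rank.

Let $i<k$. Let $p$ be the largest rank strictly between $i$ and $k$, with $p=0$ if $k=i+1$. Assume that the ranks at $i$ and $k$ are at least $p$. We claim that, according to the shapes at $i$ and $k$,
\begin{equation}\label{eq:claim}
T_{ik}\le
\begin{cases}
3\max\{y,y',p\}&\text{for balls $y,y'$,}\\
x+x'+\eta p&\text{for sticks $x,x'$,}\\
\max\{x,y\}+2y&\text{for a stick $x$ and a ball $y$, in either order.}
\end{cases}
\end{equation}
The first line is the first inequality in \eqref{eq:pivot}. We prove the other two by induction on $k-i$. They are clear for $k=i+1$. Otherwise choose $l\in(i,k)$ of rank $p$. The induction hypothesis applies to $(i,l)$ and $(l,k)$.

Consider two sticks. If $t^l$ is a stick, \eqref{eq:pivot} gives
\[
T_{ik}\le x+x'+2(1+\eta)p-(2+\eta)p=x+x'+\eta p .
\]
If $t^l$ is the ball $y=p/\lambda$, it gives $T_{ik}\le x+x'+4y-3p=x+x'+\eta p$.

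Consider a stick and a ball. If $p\le y$, then $\log v_{ik}=\max\{x,y\}+2y$, and we are done. So let $y<p\le x$. If $t^l$ is a stick, then
\[
T_{ik}\le(x+p+\eta p)+(p+2y)-(2+\eta)p=x+2y .
\]
If $t^l$ is the ball $y'=p/\lambda$, then $y'\le y$ and $T_{ik}\le(x+2y')+3p-3p\le x+2y$. This proves \eqref{eq:claim}.

In a sequence of period $n$, choose $i$ of maximal rank. By \eqref{eq:claim}, $T_{i,i+n}$ is at most $(2+\eta)x$ if $t^i$ is a stick and at most $3\lambda y$ if it is a ball. In both cases $T_{i,i+n}+\log\psi(t^i)\le-\log2$. So no sequence is viable, and Theorem \ref{teo:main} gives $u_c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:three}.3]
Put $\gamma=\alpha_1/\alpha_2\in(0,1]$ and $\kappa=\gamma/(1+\gamma)$. The hypothesis reads $\alpha_1>2+2\kappa$. Given a shape $t$, let
\[
x=\max\{\log t_1,\ \gamma^{-1}\log t_2\}.
\]
Then $t\le(e^x,e^{\gamma x},e^{\gamma x})$. For every $b<\alpha_1$, the function $F(t)e^{bx}$ is bounded. As in the previous proof, it suffices to exclude viable sequences of shapes $(e^{x_i},e^{\gamma x_i},e^{\gamma x_i})$ with weights $\frac12e^{-(2+2\kappa)x_i}$.

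Let $i<k$, and let $z$ be the largest $x_l$ with $i<l<k$, with $z=0$ if $k=i+1$. Assume that
\[
\min\{x_i,x_k\}\ge z\qquad\text{and}\qquad\min\{x_i,x_k\}\ge\gamma\max\{x_i,x_k\}.
\]
We show by induction on $k-i$ that
\begin{equation}\label{eq:claim2}
T_{ik}\le(1+\kappa)(x_i+x_k).
\end{equation}
The assumptions give
\[
\log v_{ik}=x_i+x_k+\max\{\gamma x_i,\gamma x_k,z\},\qquad\gamma\max\{x_i,x_k\}\le\kappa(x_i+x_k).
\]
So \eqref{eq:claim2} holds if $z\le\kappa(x_i+x_k)$. Otherwise choose $l\in(i,k)$ with $x_l=z$. Since $z>\gamma\max\{x_i,x_k\}$, the pairs $(i,l)$ and $(l,k)$ satisfy the assumptions. Then \eqref{eq:pivot} gives
\[
T_{ik}\le(1+\kappa)(x_i+x_k+2z)-(2+2\kappa)z=(1+\kappa)(x_i+x_k).
\]

In a sequence of period $n$, choose $i$ with $x_i$ maximal. By \eqref{eq:claim2}, $T_{i,i+n}+\log\psi(t^i)\le-\log2$, so the sequence is not viable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:three}.4]
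The law with parameter $\alpha$ is obtained from the law with parameter $1$ by raising all axes to the power $1/\alpha$. Theorem \ref{teo:index} thus gives the threshold $\alpha_c(\gamma)$. Its upper bound is item 3 with $\alpha_1=\alpha$ and $\alpha_2=\alpha/\gamma$.

For the lower bound, let $z\in[\gamma,1]$ solve $z(1+z)=2\gamma$, and put
\[
b=2+z=\frac{3+\sqrt{1+8\gamma}}2 .
\]
Let $\alpha<b$ and $\alpha/b<s<1$. Take $t=(L,L^\gamma,1)$ and $t'=(L^z,L^{\gamma z},1)$. For fixed $u$ and large $L$, the weight $\psi=(uF)^{1/s}$ satisfies $\psi(t)\ge L^{-b}$ and $\psi(t')\ge L^{-bz}$. The three expressions in \eqref{eq:two} are then at least
\[
L^{2(1+z+\gamma)-b(1+z)}=1,\qquad L^{2+z-b}=1,\qquad L^{3-bz}\ge1 .
\]
So the law is robust.
\end{proof}

\end{document}
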